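# On the torsion and the component groups of quotients of Drinfeld modular Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the function field analogue of Stein's refined Eisenstein conjecture. If $B$ is an optimal quotient, of any dimension, of the Drinfeld modular Jacobian of prime level $\mathfrak p$, then the rational torsion of $B$ is generated by the cuspidal divisor and specializes isomorphically onto the component group at $\mathfrak p$. We also determine the torsion of $B$ over every constant field extension. It follows from the proof that the formation of component groups at $\mathfrak p$ is exact on the short exact sequence defining $B$. We then show that the corresponding statement at $\infty$, which is known for elliptic quotients and for $q=2$, is false in general. It fails for abelian surfaces whenever $q$ is odd or a power of $4$, and it can fail in prime level.

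*2020 Mathematics Subject Classification.* 11G18 (primary), 11G09, 11G10 (secondary).

## 1. Introduction

**Notation 1.1.** Fix a finite field $\mathbb F_q$ of characteristic $p$. Put $A=\mathbb F_q[T]$, $F=\mathbb F_q(T)$ and $\widetilde F=\overline{\mathbb F}_q(T)$, and let $\varphi$ be the Frobenius generator of $\mathrm{Gal}(\widetilde F|F)$. The pole of $T$ is denoted by $\infty$. For a non-zero ideal $\mathfrak n\triangleleft A$ we write $J_0(\mathfrak n)$ for the Jacobian of the Drinfeld modular curve $X_0(\mathfrak n)$. An optimal quotient of $J_0(\mathfrak n)$ is an abelian variety $B$ sitting in an exact sequence
$$0\longrightarrow B'\longrightarrow J_0(\mathfrak n)\overset{\pi}{\longrightarrow}B\longrightarrow0$$
of abelian varieties over $F$. For a place $v$ of $F$ let $\Phi_v(B)$ be the group of geometric connected components of the fiber at $v$ of the Néron model of $B$. We get a complex
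$$0\longrightarrow\Phi_v(B')\longrightarrow\Phi_v(J_0(\mathfrak n))\longrightarrow\Phi_v(B)\longrightarrow0.\tag{$*_v$}$$

The letter $\mathfrak p$ always denotes a prime ideal of degree $d\geq3$. The difference of the two cusps of $X_0(\mathfrak p)$ generates a subgroup $\mathcal C(\mathfrak p)$ of $J_0(\mathfrak p)(F)$. Its order $N(\mathfrak p)$ is $(q^d-1)/(q-1)$ for odd $d$ and $(q^d-1)/(q^2-1)$ for even $d$. Our first main result is the following.

**Theorem 1.2.** *Let $B$ be an optimal quotient of $J_0(\mathfrak p)$ with kernel $B'$, and let $n(B)$ be the order of $\Phi_{\mathfrak p}(B)$.*

*(i) The group $B(F)_{\rm tors}$ is the image of $\mathcal C(\mathfrak p)$. The specialization maps $B(F)_{\rm tors}\to\Phi_{\mathfrak p}(B)$ and $B'(F)_{\rm tors}\to\Phi_{\mathfrak p}(B')$ are isomorphisms.*

*(ii) The sequence $(*_{\mathfrak p})$ is exact.*

*(iii) There is an isomorphism*
$$B(\widetilde F)_{\rm tors}\cong(\mathbb Z/n(B)\mathbb Z)[x]/\big((x-1)(x-q)\big)$$
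*under which $\varphi$ acts as $x$.*

*(iv) If $B_1,\dots,B_s$ are the simple optimal quotients of $J_0(\mathfrak p)$ whose product is isogenous to $B$, then $n(B)=n(B_1)\cdots n(B_s)$. In particular the product of the numbers $|B_i(F)_{\rm tors}|$ over all simple optimal quotients of $J_0(\mathfrak p)$ is $N(\mathfrak p)$.*

For classical modular Jacobians of prime level the counterpart of (i), (ii) and (iv) is Stein's refined Eisenstein conjecture. It was proved by Emerton [2], following the work of Mazur [8] on the full Jacobian and of Mestre and Oesterlé [9] on elliptic quotients. Over $F$, Pál [10] determined the rational torsion of $J_0(\mathfrak p)$ itself. Papikian [14] treated its elliptic quotients, and also the torsion of $J_0(\mathfrak p)(\widetilde F)$. The $p$-primary part of the problem is dealt with in [15] and [12]. To our knowledge the rest was open for quotients of higher dimension.

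We follow Emerton's plan of separating the Eisenstein maximal ideals from the others and removing the latter by level lowering. At the Eisenstein ideals we use the Frobenius element at $\infty$, which allows us to treat all primes alike, including the divisors of $q-1$.

**Corollary 1.3.** *With $n=n(B)$, for every $k\geq1$ we have*
$$B(\mathbb F_{q^k}(T))_{\rm tors}\cong\mathbb Z/n\mathbb Z\oplus\mathbb Z/\gcd(n,1+q+\cdots+q^{k-1})\mathbb Z .$$

*Proof.* On the module in (iii) the operator $x^k-1$ equals $(1+q+\cdots+q^{k-1})(x-1)$. It kills the second vector of the basis $1,\ x-q$. Since the element $x-1$ has order $n$, the kernel is as stated. $\square$

Our second main result concerns the place $\infty$, where $J_0(\mathfrak n)$ has split toric reduction for every $\mathfrak n$. The exactness of $(*_\infty)$ for Hecke-stable $B'$ was studied by Papikian [13], after work of Gekeler [4] on elliptic quotients. He showed that the sequence is exact when $B$ or $B'$ has dimension one, and that it is always exact away from the primes dividing $q-1$. In particular it is exact when $q=2$. Proposition 2.4 of [12] extends the bound in terms of $q-1$ to all abelian varieties with split toric reduction. These results left open whether $(*_\infty)$ is always exact. The answer is negative.

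**Theorem 1.4.** *Assume that $q$ is odd or a power of $4$.*

*(i) For infinitely many $\mathfrak n$ there is a two-dimensional optimal quotient $B$ of $J_0(\mathfrak n)$ such that $\Phi_\infty(J_0(\mathfrak n))\to\Phi_\infty(B)$ is not surjective.*

*(ii) If $q$ is odd, infinitely many such $\mathfrak n$ are square-free. If $q=3$, infinitely many are prime, for example $\mathfrak n=(T^8+T^4-1)$.*

*(iii) If $q$ is odd, then for every $r\geq1$ some $J_0(\mathfrak n)$ has an optimal quotient of dimension $2r$ for which the cokernel of this map surjects onto $(\mathbb Z/2\mathbb Z)^r$.*

*In all these examples $B'$ is stable under every $F$-endomorphism of $J_0(\mathfrak n)$.*

The examples come from pairs of congruent elliptic curves for which the congruence does not respect the Tate uniformizations at $\infty$. Papikian and Rabinoff [16] glued Tate curves in this way to construct curves of genus two over local fields whose Jacobians have non-surjective maps on component groups. To find the same phenomenon inside $J_0(\mathfrak n)$ we compare the congruence of the Galois representations with the congruence of the harmonic cochains. We do not settle the question for $q=8,32,128,\dots$. For every $q$, however, we show that in prime level a failure of exactness requires a residual representation of the kind used in our construction.

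**Theorem 1.5.** *Let $B$ be an optimal quotient of $J_0(\mathfrak p)$, and let $l$ be a prime dividing the order of the cokernel of $\Phi_\infty(J_0(\mathfrak p))\to\Phi_\infty(B)$. Then $l\neq p$, and the Galois module $J_0(\mathfrak p)[l]\otimes\overline{\mathbb F}_l$ has an irreducible two-dimensional subquotient on which the decomposition group at $\infty$ acts trivially.*

**Contents 1.6.** Chapter 2 translates questions about component groups into questions about Tate modules. In Chapter 3 we describe the Tate module of $J_0(\mathfrak p)$ at each maximal ideal of the Hecke algebra. Theorems 1.2 and 1.5 are deduced in Chapter 4. Chapter 5 contains a criterion for non-surjectivity at $\infty$, and in Chapter 6 we construct elliptic curves which satisfy it.

## 2. Component groups and Tate modules

**Notation 2.1.** Let $G$ be the absolute Galois group of $F$. For every place $v$ choose a decomposition group $D_v\subset G$, with inertia subgroup $I_v$. Let $l\neq p$ be a prime and let $\chi$ be the $l$-adic cyclotomic character. Choose $\sigma_v\in I_v$ whose image generates the quotient $\mathbb Z_l(1)$ of $I_v$, and put $\nu_v=\sigma_v-1$.

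We write $M(B)$ for the $l$-adic Tate module of an abelian variety $B$. If $B$ has toric reduction at $v$, then $M(B)^t\subset M(B)$ is the Tate module of the torus which uniformizes $B$ at $v$. The place $v$ will be clear from the context.

**Theorem 2.2.** *Assume that $B$ has toric reduction at $v$.*

*(i) The group $I_v$ acts on $M(B)$ through $\mathbb Z_l(1)$. We have $\nu_v^2=0$, and the kernel of $\nu_v$ is $M(B)^t$.*

*(ii) There is an isomorphism $\Phi_v(B)\otimes\mathbb Z_l\cong M(B)^t/\nu_vM(B)$, functorial in $B$.*

*(iii) The modules $M(B)^t$ and $M(B^\vee)^t$ are exact annihilators of each other under the Weil pairing. The subgroup $M(B)^t/lM(B)^t$ of $B[l]$ consists of the $I_v$-invariant points which specialize to zero in $\Phi_v(B)$. The groups $\Phi_v(B)$ and $\Phi_v(B^\vee)$ have the same order.*

*(iv) If the reduction is split, then $D_v$ acts on $M(B)^t$ through $\chi$ and acts trivially on $M(B)/M(B)^t$. In particular $(g-1)(g-\chi(g))=0$ on $M(B)$ for every $g\in D_v$.*

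*Proof.* These are Grothendieck's orthogonality theorem and his description of the component group by the monodromy pairing. See sections 2, 3 and 9–11 of [7]. $\square$

**Definition 2.3.** Let $M$ be a module with two endomorphisms $\alpha,\beta$ such that $\alpha\beta=\beta\alpha=0$. We say that $M$ is *$(\alpha,\beta)$-exact* if $\ker\alpha=\operatorname{im}\beta$ and $\ker\beta=\operatorname{im}\alpha$. For example, a vector space of dimension two on which $\alpha$ and $\beta$ are both non-zero is $(\alpha,\beta)$-exact.

**Lemma 2.4.** *Let $M$ be a finitely generated free $\mathbb Z_l$-module with an action of $G$, and let $\alpha,\beta\in\mathbb Z_l[G]$ satisfy $\alpha\beta=\beta\alpha=0$ on $M$. If every irreducible subquotient of $M\otimes\overline{\mathbb F}_l$ is $(\alpha,\beta)$-exact, then so is $M$.*

*Proof.* Exactness means that the periodic complex with differentials $\alpha$ and $\beta$ has no homology. By the long exact homology sequence an extension of exact modules is exact. So $M\otimes\overline{\mathbb F}_l$ is exact, and therefore $M/lM$ is exact. The homology sequence of $0\to M\to M\to M/lM\to0$ now shows that multiplication by $l$ is surjective on the homology of $M$. The homology is finitely generated, so it vanishes. $\square$

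**Lemma 2.5.** *Let $0\to B'\to J\overset{\pi}{\to}B\to0$ be an exact sequence of abelian varieties with toric reduction at $v$. Let $Q$ be the cokernel of $\Phi_v(J)\to\Phi_v(B)$.*

*(i) We have $Q\otimes\mathbb Z_l\cong M(B)^t/\pi(M(J)^t)$.*

*(ii) If this group is zero, then $0\to\Phi_v(B')\to\Phi_v(J)\to\Phi_v(B)\to0$ is exact on $l$-primary parts.*

*(iii) The order of $Q$ is prime to $p$.*

*(iv) The $p$-primary torsion of $B(\widetilde F)$ injects into $\Phi_v(B)$.*

*Proof.* Since $B'$ is an abelian variety, the sequence $0\to M(B')\to M(J)\to M(B)\to0$ is exact. In particular
$$\nu_vM(B)=\pi(\nu_vM(J))\subseteq\pi(M(J)^t),$$
so (i) follows from Theorem 2.2(ii).

Regard the three Tate modules as modules with the differential $\nu_v$. Their homology groups $H(\cdot)$ are the $l$-primary parts of the component groups, and we have an exact sequence
$$H(B')\to H(J)\to H(B)\to H(B')\to H(J).$$
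If the second arrow is onto, then the third is zero and the fourth is injective. This proves (ii).

Claim (iii) is Corollary 2.5 of [12].

For (iv), pass to the completion of the maximal unramified extension of $F_v$, with valuation ring $\mathcal O$. By the uniformization of $B$, the group of points specializing to zero in $\Phi_v(B)$ is isomorphic to $(\mathcal O^*)^{\dim B}$. In characteristic $p$ this group has no $p$-torsion. $\square$

## 3. The Tate module of $J_0(\mathfrak p)$

**Notation 3.1.** In this chapter and the next we write $J$, $\mathcal C$ and $N$ for $J_0(\mathfrak p)$, $\mathcal C(\mathfrak p)$ and $N(\mathfrak p)$. Note that $N$ is prime to $p$. Let $\mathbb T\subseteq\mathrm{End}_F(J)$ be the ring generated by the Hecke operators $T_{\mathfrak q}$ for the primes $\mathfrak q\neq\mathfrak p$. The Eisenstein ideal $\mathfrak E\triangleleft\mathbb T$ is generated by the elements $T_{\mathfrak q}-1-q^{\deg\mathfrak q}$. A maximal ideal is called Eisenstein if it contains $\mathfrak E$.

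If $\mathfrak m\triangleleft\mathbb T$ is maximal of residue characteristic $l$, a subscript $\mathfrak m$ denotes the corresponding direct factor of a $\mathbb T\otimes\mathbb Z_l$-module. Since $\infty$ has degree one, we may fix $g_\infty\in D_\infty$ mapping to $\varphi$. Then $\chi(g_\infty)=q$.

We will use the following known results.

**Theorem 3.2.** *(i) The variety $J$ has good reduction outside $\mathfrak p$ and $\infty$, toric reduction at $\mathfrak p$, and split toric reduction at $\infty$. The specialization map $\mathcal C\to\Phi_{\mathfrak p}(J)$ is an isomorphism.*

*(ii) The algebra $\mathbb T\otimes\mathbb Q$ is a product of number fields and equals $\mathrm{End}_F(J)\otimes\mathbb Q$. Its elements are self-adjoint for the Weil pairing. The module $M(J)\otimes\mathbb Q$ is free of rank two over $\mathbb T\otimes\mathbb Q_l$, and for $\mathfrak q\neq\mathfrak p$ the characteristic polynomial of $\mathrm{Frob}_{\mathfrak q}$ on it is $x^2-T_{\mathfrak q}x+q^{\deg\mathfrak q}$.*

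*(iii) We have $J(F)_{\rm tors}=\mathcal C$. Every étale subgroup scheme of $J$ with constant Cartier dual lies in the Shimura subgroup, which is cyclic.*

*(iv) We have $\mathbb T/\mathfrak E\cong\mathbb Z/N\mathbb Z$ and $J(\widetilde F)_{\rm tors}=J[\mathfrak E]$.*

*Proof.* For (i) see [1], [6] and section 5 of [3]. For (ii) see [1], section 8 of [6] and the appendix of [17]. Claim (iii) consists of the main theorems of [10]. The two halves of (iv) are Theorem 1.2 of [11] and Theorem 2.5 of [14]. $\square$

**Definition 3.3.** Let $\mathfrak m\triangleleft\mathbb T$ be maximal of residue characteristic $l\neq p$. By Theorem 3.2(ii), the module $M(J)_{\mathfrak m}\otimes\overline{\mathbb Q}_l$ is a sum of two-dimensional representations with determinant $\chi$. Let $\rho_{\mathfrak m}:G\to GL_2(\overline{\mathbb F}_l)$ be the semisimplified reduction of one of them.

The trace of $\rho_{\mathfrak m}(\mathrm{Frob}_{\mathfrak q})$ is the image of $T_{\mathfrak q}$ under an embedding of $\mathbb T/\mathfrak m$ into $\overline{\mathbb F}_l$. By the theorems of Chebotarev and Brauer–Nesbitt, $\rho_{\mathfrak m}$ is therefore well defined up to the action of $\mathrm{Gal}(\overline{\mathbb F}_l|\mathbb F_l)$. Every irreducible subquotient of $M(J)_{\mathfrak m}\otimes\overline{\mathbb F}_l$ is a constituent of one of the conjugates of $\rho_{\mathfrak m}$.

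**Proposition 3.4.** *If $\mathfrak m$ is not Eisenstein, then $\rho_{\mathfrak m}$ is irreducible and $\rho_{\mathfrak m}(\sigma_{\mathfrak p})\neq1$.*

*Proof.* Suppose that $\rho_{\mathfrak m}(\sigma_{\mathfrak p})=1$. By Theorem 2.2(i), the representation $\rho_{\mathfrak m}$ is then unramified at every finite place and tamely ramified at $\infty$. The affine line over $\overline{\mathbb F}_q$ has no non-trivial connected tame étale cover, so $\rho_{\mathfrak m}$ factors through $\mathrm{Gal}(\widetilde F|F)$.

By Theorem 2.2(iv) each eigenvalue of $\rho_{\mathfrak m}(\varphi)$ is $1$ or $q$. Their product is $q$, so they are $1$ and $q$. As $\mathrm{Frob}_{\mathfrak q}$ acts as $\varphi^{\deg\mathfrak q}$, we get $T_{\mathfrak q}\equiv1+q^{\deg\mathfrak q}\pmod{\mathfrak m}$ for all $\mathfrak q\neq\mathfrak p$. This contradicts our assumption.

Hence $\rho_{\mathfrak m}(\sigma_{\mathfrak p})$ is a non-trivial unipotent matrix. So the semisimple representation $\rho_{\mathfrak m}$ is not a sum of two characters, and it is irreducible. $\square$

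The next proposition refines the Gorenstein property proved in [10]. Its model is the analysis of the Eisenstein primes in [8].

**Proposition 3.5.** *Let $\mathfrak m$ be Eisenstein, and put $R=\mathbb T_{\mathfrak m}$ and $M=M(J)_{\mathfrak m}$.*

*(i) There is an $R$-linear isomorphism $M\cong R[x]/((x-1)(x-q))$ under which $g_\infty$ acts as $x$.*

*(ii) There are an $R$-basis $v,w$ of $M$ and a generator $\eta$ of $\mathfrak ER$ such that $\nu_{\mathfrak p}v=0$ and $\nu_{\mathfrak p}w=\eta v$.*

*Proof.* By Theorem 3.2(iv) we have $\mathbb T/\mathfrak m=\mathbb F_l$ with $l\mid N$, and $G$ acts on $J[\mathfrak m]$ through $\mathrm{Gal}(\widetilde F|F)$. On $J[\mathfrak m]$ we have $(\varphi-1)(\varphi-q)=0$. The kernel of $\varphi-1$ consists of rational points, and the kernel of $\varphi-q$ has constant Cartier dual. By Theorem 3.2(iii) each kernel has dimension at most one. Therefore $\dim J[\mathfrak m]\leq2$.

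The Weil pairing identifies $M/\mathfrak mM$ with $\mathrm{Hom}(J[\mathfrak m],\mu_l)$. By Nakayama's lemma $M$ is a quotient of $R^2$. Both are free $\mathbb Z_l$-modules of the same rank, so $M\cong R^2$ and $\dim J[\mathfrak m]=2$.

The bounds on the two kernels now show that $\varphi$ is not a scalar on $J[\mathfrak m]$. So $g_\infty$ is not a scalar on $M/\mathfrak mM$, and there is a $u\in M$ such that $u$ and $g_\infty u$ form an $R$-basis of $M$. Together with Theorem 2.2(iv) this gives (i).

We now work at the place $\mathfrak p$. Suppose that $M^t\subseteq\mathfrak mM$. Then $J[\mathfrak m]$ is orthogonal to $M(J)^t$, so it specializes to zero in $\Phi_{\mathfrak p}(J)$ by Theorem 2.2(iii). But $J[\mathfrak m]$ contains the non-zero group $\mathcal C[l]$, which contradicts Theorem 3.2(i).

Hence there is a $v\in M^t$ outside $\mathfrak mM$, and we complete it to a basis $v,w$. The submodule $Rv\subseteq M^t$ is saturated in $M$. Both $Rv$ and $M^t$ have half the $\mathbb Z_l$-rank of $M$, the latter because $\ker\nu_{\mathfrak p}/\operatorname{im}\nu_{\mathfrak p}$ is finite. So $M^t=Rv$, and $\nu_{\mathfrak p}w=\eta v$ for some $\eta\in R$.

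By Theorem 2.2(ii), the module $R/\eta R$ is a direct factor of $\Phi_{\mathfrak p}(J)\cong\mathcal C$, which is killed by $\mathfrak E$. Thus $\mathfrak ER\subseteq\eta R$. Conversely, $M/\mathfrak EM$ is Cartier dual to the $l$-primary part of $J[\mathfrak E]$, so it is unramified at $\mathfrak p$. This means that $\eta\in\mathfrak ER$. $\square$

## 4. The proofs of Theorems 1.2 and 1.5

**Notation 4.1.** Let $B$ be an optimal quotient of $J$. By Poincaré reducibility and Theorem 3.2(ii), its kernel $B'$ is the image of a multiple of an idempotent of $\mathbb T\otimes\mathbb Q$. So $\mathbb T$ acts on $B$. Let $\mathfrak a\triangleleft\mathbb T$ be the annihilator of $B$. Then $\mathbb T/\mathfrak a$ is torsion-free, and the surjection $M(J)/\mathfrak aM(J)\to M(B)$ has finite kernel.

For an Eisenstein ideal $\mathfrak m$ we keep the notation of Proposition 3.5 and put $S=R/\mathfrak aR$. This is a free $\mathbb Z_l$-module, possibly zero.

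**Lemma 4.2.** *Let $\mathfrak m$ be a maximal ideal of residue characteristic $l\neq p$.*

*(i) If $\mathfrak m$ is not Eisenstein, then $\Phi_{\mathfrak p}(B)_{\mathfrak m}=0$.*

*(ii) If $\mathfrak m$ is Eisenstein, then $M(B)_{\mathfrak m}=M\otimes_RS$, and the map $\Phi_{\mathfrak p}(J)_{\mathfrak m}\to\Phi_{\mathfrak p}(B)_{\mathfrak m}$ is the natural surjection $R/\eta R\to S/\eta S$.*

*Proof.* In case (i), every irreducible subquotient of $M(B)_{\mathfrak m}\otimes\overline{\mathbb F}_l$ is a conjugate of $\rho_{\mathfrak m}$. By Proposition 3.4 it is two-dimensional and $\nu_{\mathfrak p}$ is non-zero on it, so it is $(\nu_{\mathfrak p},\nu_{\mathfrak p})$-exact. The claim follows from Lemma 2.4 and Theorem 2.2(ii).

In case (ii), the module $M\otimes_RS\cong S^2$ is torsion-free and surjects onto $M(B)_{\mathfrak m}$ with finite kernel. So the two modules are equal. Since $S/\eta S$ is finite, $\eta$ is not a zero divisor on $S$. Hence the kernel of $\nu_{\mathfrak p}$ on $M\otimes_RS$ is $Sv$, while its image is $\eta Sv$. $\square$

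**Lemma 4.3.** *The group $B(\widetilde F)_{\rm tors}$ has no $p$-torsion and is killed by $\mathfrak E$. The groups $\Phi_{\mathfrak p}(B)$ and $\Phi_{\mathfrak p}(B')$ have order prime to $p$.*

*Proof.* The statements about $p$ are proved as in Lemma 3.4 of [12]. The order of $\Phi_{\mathfrak p}(J)$ is prime to $p$, so the same holds for $\Phi_{\mathfrak p}(B)$ by Lemma 2.5(iii). The dual of $B'$ is also an optimal quotient of $J$, so Theorem 2.2(iii) gives the claim for $\Phi_{\mathfrak p}(B')$. By Lemma 2.5(iv) there is no $p$-torsion in $B(\widetilde F)$.

By Theorem 2.2(iv) we now have $(\varphi-1)(\varphi-q)=0$ on $B(\widetilde F)_{\rm tors}$. Let $\mathfrak q\neq\mathfrak p$ be a prime of degree $k$. The polynomial $(x-1)(x-q)$ divides $(x^k-1)(x^k-q^k)$, so on this group
$$\varphi^{2k}-(1+q^k)\varphi^k+q^k=0 .$$
By Theorem 3.2(ii) we also have $\varphi^{2k}-T_{\mathfrak q}\varphi^k+q^k=0$. Subtracting, we find that $T_{\mathfrak q}$ acts as $1+q^k$. $\square$

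*Proof of Theorem 1.2.* By Lemma 4.2 the map $\Phi_{\mathfrak p}(J)\to\Phi_{\mathfrak p}(B)$ is onto on $l$-primary parts for every $l\neq p$. Claim (ii) follows from Lemmas 2.5(ii) and 4.3.

If a prime $l$ does not divide $N$, then it divides neither $n(B)$ nor the order of any point of $B(\widetilde F)_{\rm tors}$. So let $l\mid N$, and let $\mathfrak m$ be the unique Eisenstein ideal above $l$. The ring $S/\eta S$ is a quotient of $\mathbb Z_l/N\mathbb Z_l$. By Lemma 4.2 it equals $\mathbb Z_l/n(B)\mathbb Z_l$.

The $l$-primary part of $B[\mathfrak E]$ is $\eta^{-1}M(B)_{\mathfrak m}/M(B)_{\mathfrak m}$, and similarly for $J$. Multiplying by $\eta$ and using Proposition 3.5(i), we identify the $l$-primary part of $\pi:J[\mathfrak E]\to B[\mathfrak E]$ with the natural surjection
$$(R/\eta R)[x]/((x-1)(x-q))\longrightarrow(S/\eta S)[x]/((x-1)(x-q)),\tag{4.1}$$
where $x$ is the action of $g_\infty$. The points of $J[\mathfrak E]$ are defined over $\widetilde F$, hence so are those of $B[\mathfrak E]$. By Lemma 4.3 we get $B(\widetilde F)_{\rm tors}=B[\mathfrak E]$, and (iii) follows.

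On each side of (4.1) the kernel of $x-1$ is free of rank one over the coefficient ring, with generator $x-q$. Therefore $\mathcal C=J(F)_{\rm tors}$ maps onto $B(F)_{\rm tors}$, and the latter has order $n(B)$. The composition $\mathcal C\to B(F)_{\rm tors}\to\Phi_{\mathfrak p}(B)$ is surjective by (ii) and Theorem 3.2(i). Comparing orders, we see that the second map is an isomorphism.

We now have an exact sequence
$$0\to B'(F)_{\rm tors}\to\mathcal C\to B(F)_{\rm tors}\to0.$$
Specialization maps it to the exact sequence $(*_{\mathfrak p})$, bijectively on the last two terms. So it is bijective on the first term too. This proves (i).

Finally, let $S_i$ be the ring attached to $B_i$ in the way that $S$ is attached to $B$. Then $S\otimes\mathbb Q=\prod_iS_i\otimes\mathbb Q$. The order of $S/\eta S$ is the inverse of the $l$-adic absolute value of the determinant of $\eta$ on $S\otimes\mathbb Q$, and the same holds for each $S_i$. This proves (iv). $\square$

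*Proof of Theorem 1.5.* We work at $\infty$. By Lemma 2.5 we have $l\neq p$, and there is a maximal ideal $\mathfrak m$ above $l$ such that $\pi(M(J)^t_{\mathfrak m})\neq M(B)^t_{\mathfrak m}$.

For $g\in D_\infty$ put $\alpha=g-1$ and $\beta=g-\chi(g)$. If $M(B)_{\mathfrak m}$ were $(\alpha,\beta)$-exact, then Theorem 2.2(iv) would give
$$M(B)^t_{\mathfrak m}\subseteq\ker\beta=\alpha M(B)_{\mathfrak m}=\pi(\alpha M(J)_{\mathfrak m})\subseteq\pi(M(J)^t_{\mathfrak m}).$$
So $M(B)_{\mathfrak m}$ is not $(\alpha,\beta)$-exact for any $g\in D_\infty$.

The module $S[x]/((x-1)(x-q))$ is $(x-1,x-q)$-exact. Taking $g=g_\infty$, we see from Proposition 3.5(i) and Lemma 4.2(ii) that $\mathfrak m$ is not Eisenstein. So $\rho_{\mathfrak m}$ is irreducible.

By Lemma 2.4, for every $g\in D_\infty$ either $\alpha$ or $\beta$ vanishes on $\rho_{\mathfrak m}$. Thus $\rho_{\mathfrak m}(g)$ is one of the scalars $1$ and $\chi(g)$. Its determinant is $\chi(g)$, so in both cases $\rho_{\mathfrak m}(g)=1$. $\square$

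## 5. Congruent elliptic curves

**Notation 5.1.** From now on the level $\mathfrak n$ is arbitrary, and the superscript $t$ refers to the place $\infty$. Let $X$ be the group of $\mathbb Z$-valued cuspidal $\Gamma_0(\mathfrak n)$-invariant harmonic cochains on the Bruhat–Tits tree of $PGL_2(F_\infty)$.

For $k\in\mathbb Z$ and $u\in F_\infty$ let $e(k,u)$ be the edge represented by $\left(\begin{smallmatrix}T^{-k}&u\\0&1\end{smallmatrix}\right)$. Up to orientation every edge has this form. Put $\omega(u)=q-1$ if the coefficient of $T^{-1}$ in $u$ is zero, and $\omega(u)=-1$ otherwise. For an elliptic curve $E$ over $F$ and a monic $m\in A$, let $a_m(E)\in\mathbb Z$ be the $m$-th coefficient of the product of the Euler factors of $E$ at the finite places.

**Theorem 5.2.** *(i) The variety $J_0(\mathfrak n)$ has split toric reduction at $\infty$. The character group of its uniformizing torus is isomorphic to $X$, compatibly with the operators $T_{\mathfrak q}$ for $\mathfrak q\nmid\mathfrak n$.*

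*(ii) Let $E$ be an elliptic curve over $F$ of conductor $\mathfrak n\infty$ with split multiplicative reduction at $\infty$. Then $E$ occurs exactly once in the isogeny decomposition of $J_0(\mathfrak n)$ over $F$. The formula*
$$f_E(e(k,u))=q^{2-k}\sum_{m\ \mathrm{monic},\ \deg m\leq k-2}a_m(E)\,\omega(mu)$$
*defines an element $f_E$ of $X\otimes\mathbb Q$. Every non-zero homomorphism $J_0(\mathfrak n)\to E$ pulls back a generator of the character group of the Tate torus of $E$ to a non-zero rational multiple of $f_E$.*

*Proof.* Claim (i) is the uniformization theorem of [6] combined with Theorem 3.3 of [5]. Claim (ii) is the modularity of $E$, together with multiplicity one and the Fourier expansion of its newform. See sections 8 and 9 of [6] and section 3 of [4]. $\square$

**Definition 5.3.** Let $l\neq p$ be a prime. If $E$ has multiplicative reduction at $\infty$, we call $M(E)^t/lM(E)^t\subset E[l]$ its *toric line*. Two elliptic curves $E_1,E_2$ over $F$ form a *transversal pair modulo $l$* if:

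(a) both have split multiplicative reduction at $\infty$;

(b) $E_1[l]$ is absolutely irreducible;

(c) there is a $G$-isomorphism $E_1[l]\to E_2[l]$ which does not carry the toric line to the toric line.

By Schur's lemma no $G$-isomorphism then matches the toric lines. We say that the pair has *level $\mathfrak n$* if both curves have conductor $\mathfrak n\infty$ and their Euler factors at the primes dividing $\mathfrak n$ are congruent modulo $l$.

The curves of a transversal pair are not isogenous. Indeed, by (b) the only $G$-stable lattices in $M(E_i)\otimes\mathbb Q$ are the lattices $l^kM(E_i)$. So an isogeny would give a $G$-isomorphism $M(E_1)\to M(E_2)$, and this would match the kernels of $\nu_\infty$.

**Proposition 5.4.** *Suppose we are given $r$ transversal pairs modulo $l$ of level $\mathfrak n$, such that curves from different pairs have non-isomorphic $l$-torsion. Then $J_0(\mathfrak n)$ has an optimal quotient $B$ isogenous to the product of the $2r$ curves. Its kernel is stable under $\mathrm{End}_F(J_0(\mathfrak n))$, and the cokernel of $\Phi_\infty(J_0(\mathfrak n))\to\Phi_\infty(B)$ surjects onto $(\mathbb Z/l\mathbb Z)^r$.*

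*Proof.* Put $J=J_0(\mathfrak n)$. Let $B'$ be the sum of the simple abelian subvarieties of $J$ which are not isogenous to any of the given curves, and let $B=J/B'$. The given curves are pairwise non-isogenous, so the first two assertions follow from Theorem 5.2(ii).

Assume first that $r=1$. Put $M_i=M(E_i)$ and choose a generator $v_i$ of $M_i^t$. An isogeny $B\to E_1\times E_2$ embeds $M(B)$ as a lattice in $(M_1\oplus M_2)\otimes\mathbb Q$. After rescaling the two coordinates by powers of $l$, its image $P$ projects onto both $M_1$ and $M_2$. Let $L\subseteq P^t$ be the image of $M(J)^t$. By Lemma 2.5(i) we have to show that $L\neq P^t$.

We compute $P^t$ from the Galois action. By Goursat's lemma and the description of the stable lattices above, there are an integer $k\geq0$ and a $G$-isomorphism $\psi:M_1/l^kM_1\to M_2/l^kM_2$ such that
$$P=\{(y_1,y_2)\in M_1\oplus M_2\ :\ \psi(y_1)\equiv y_2\pmod{l^k}\}.$$
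If $k\geq1$, then by transversality $\psi(v_1)$ and $v_2$ form a basis of $M_2/l^kM_2$. So in all cases $(s_1v_1,s_2v_2)$ lies in $P$ exactly when $l^k$ divides both $s_1$ and $s_2$. In other words,
$$P^t=l^kM_1^t\oplus l^kM_2^t.\tag{5.1}$$

We compute $L$ from the harmonic cochains. Put $f_i=f_{E_i}$. These cochains take values in $\mathbb Z[1/p]$, so they lie in $X\otimes\mathbb Z_l$. The Euler factors of the two curves are congruent modulo $l$ at the good primes by (c), and at the bad primes by assumption. Hence $a_m(E_1)\equiv a_m(E_2)\pmod l$ for all $m$. By the Fourier expansion, $(f_1-f_2)/l$ also takes values in $\mathbb Z[1/p]$, that is,
$$f_1-f_2\in l\,(X\otimes\mathbb Z_l).\tag{5.2}$$

By Theorem 5.2 we may identify $M(J)^t$ with $\mathrm{Hom}(X,\mathbb Z_l)$, and there are $c_1,c_2\in\mathbb Q_l^*$ such that
$$L=\{(c_1h(f_1)v_1,\ c_2h(f_2)v_2)\ :\ h\in\mathrm{Hom}(X,\mathbb Z_l)\}.$$
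Let $h$ be evaluation at the edge $e(2,T^{-1})$. Then $h(f_1)=h(f_2)=-1$, so $(c_1v_1,c_2v_2)\in L$. By (5.1) it follows that $(c_1v_1,0)\in P^t$. But this vector is not in $L$, because by (5.2) no $h$ satisfies $h(f_1)=1$ and $h(f_2)=0$. Hence $L\neq P^t$.

For general $r$, let $L_j\subsetneq P_j^t$ be the modules just constructed for the $j$-th pair. Then $M(B)$ is a $G$-submodule of $\bigoplus_jP_j$ which projects onto each summand. The modules $P_j/lP_j$ have no irreducible constituent in common, so $M(B)=\bigoplus_jP_j$ by Goursat's lemma and induction. The image of $M(J)^t$ lies in $\bigoplus_jL_j$. By Lemma 2.5(i) the cokernel therefore surjects onto $\bigoplus_jP_j^t/L_j$, which is a sum of $r$ non-zero finite $l$-groups. $\square$

## 6. The proof of Theorem 1.4

**Notation 6.1.** Assume that $q$ is odd, and fix $\kappa\in\mathbb F_q$ with $\kappa^2\neq0,-27$. For $q=3$ we take $\kappa=1$. For $q\geq5$ such a $\kappa$ exists because $\mathbb F_q$ has at least two non-zero squares. Let $a\in A$ be monic of positive even degree and put $b=a+\kappa$. Consider the curves
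$$E_1:\ y^2=x^3+ax^2+bx+1,\qquad E_2:\ y^2=x^3+bx^2+ax+1 .$$
These are the two classical elliptic quotients of the curve $y^2=x^6+ax^4+bx^2+1$. Let $W(x)$ denote the first cubic. The roots of the second cubic are the inverses of the roots of $W$, and both cubics have discriminant
$$\Delta(a)=a^2b^2-4a^3-4b^3+18ab-27 .$$
This is a monic polynomial of degree four in $a$ with coefficients in $\mathbb F_q$.

**Proposition 6.2.** *The curves $E_1,E_2$ form a transversal pair modulo $2$. Its level is the product of the primes dividing $\Delta(a)$. Moreover $\Delta(a)$ is not a square in $F$.*

*Proof.* We begin at $\infty$. The Newton polygon of $W$ has three distinct slopes. So $W$ has three roots $e_1,e_2,e_3\in F_\infty$, with $|e_1|=|a|$, $|e_2|=1$ and $|e_3|=|a|^{-1}$.

As $a$ is monic of even degree, it is a square in $F_\infty$. The substitution $x=aU$, $y=a^{3/2}V$ gives an integral equation for $E_1$ whose reduction is $V^2=U^2(U+1)$. So $E_1$ has split multiplicative reduction. Its only point of order two with non-singular reduction is $(e_1,0)$, and this point spans the toric line. The same argument applies to $E_2$. Its cubic has largest root $1/e_3$, so its toric line is spanned by $(1/e_3,0)$.

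Next we show that $W$ has no triple root modulo any prime $\mathfrak q$ of $A$. If $W\equiv(x+c)^3$, then $c^3=1$ and $\kappa=3c^2-3c$. Hence $\kappa^2=9(c^2+c-2)$, which is $0$ or $-27$, contrary to the choice of $\kappa$. The second cubic has the same pattern of multiplicities modulo $\mathfrak q$. So both curves have multiplicative reduction at the primes dividing $\Delta(a)$, and good reduction at the other finite places. At the bad primes their coefficients $a_{\mathfrak q}$ are $\pm1$, so the Euler factors are congruent modulo $2$.

A root of $W$ in $F$ would be a unit $c\in\mathbb F_q^*$ with $c^3+\kappa c+1+ac(c+1)=0$. This forces $c=-1$ and then $\kappa=0$. So $W$ is irreducible.

Suppose that the cubic field defined by $W$ were Galois over $F$. A ramified finite place would be totally ramified, and $W$ would have a triple root there. So this field would be unramified everywhere and split at $\infty$, and $F$ has no non-trivial extension of this kind. Therefore $W$ has Galois group $S_3=GL_2(\mathbb F_2)$. In particular $E_1[2]$ is absolutely irreducible and $\Delta(a)$ is not a square.

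Finally, $(e_i,0)\mapsto(1/e_i,0)$ is a $G$-isomorphism $E_1[2]\to E_2[2]$. It does not match the toric lines, because $e_1\neq e_3$. $\square$

**Proposition 6.3.** *If $q$ is a power of $4$, then there are transversal pairs modulo $3$ of infinitely many levels.*

*Proof.* Put $j=T^3+T$ and let $E_1$ be the curve $y^2+xy=x^3+1/j$. It has invariant $j$ and split multiplicative reduction at $\infty$. Its Tate parameter is $T^{-3}$ times a one-unit, hence a cube in $F_\infty$. Since $\mu_3\subset\mathbb F_q$, the group $D_\infty$ acts trivially on $E_1[3]$, and the image of $G$ lies in $SL_2(\mathbb F_3)$.

The third division polynomial of $E_1$ is $x^4+x^3+1/j$. The inverses of its roots satisfy $z^4+jz+j=0$, which is an Eisenstein polynomial at $T$. So $G$ permutes the four lines of $E_1[3]$ transitively. Its image therefore contains the quaternion group, and $E_1[3]$ is absolutely irreducible.

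Let $Y$ be the curve over $F$ which classifies elliptic curves $E$ together with an isomorphism $\psi:E_1[3]\to E[3]$ preserving the Weil pairings. It is a fine moduli space and a twist of $Y(3)$, and it has a rational point. So it is an open subscheme of $\mathbb P^1_F$, and $Y(F)$ is dense in $Y(F_\infty)$.

Consider the set of points of $Y(F_\infty)$ where $E$ has split multiplicative reduction and $\psi$ does not match the toric lines. This set is open, because the Weierstrass coefficients of $E$ and the coordinates of its $3$-torsion points vary continuously. It is non-empty: take $E=E_1$, and for $\psi$ take an element of $SL(E_1[3])$ which moves the toric line. A point of $Y(F)$ in this set gives a transversal pair $E_1,E_2$.

It remains to make the conductors equal. Let $D$ be the product of the monic primes at which $E_1$ or $E_2$ has bad reduction. It is not constant, since $E_1[3]$ is ramified at $T$. For odd $m$, the quadratic extension $z^2+z=D^{-m}$ splits at $\infty$, has conductor exponent $m+1$ at the primes dividing $D$, and is unramified elsewhere. Twisting both curves by it preserves (a), (b) and (c).

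If $m$ exceeds all upper ramification breaks of the Tate modules of the two curves, then both twists have conductor $(D^{2m+2})\infty$ and trivial Euler factors at the primes dividing $D$. So the twisted pair has level $(D^{2m+2})$. $\square$

*Proof of Theorem 1.4.* When $q$ is a power of $4$, claim (i) follows from Propositions 5.4 and 6.3. From now on let $q$ be odd.

By Proposition 6.2 the monic quartic polynomial $\Delta$ is not a square over $\mathbb F_q$, and hence not over $\overline{\mathbb F}_q$. So it has at least two roots of odd multiplicity, one of which is non-zero. Take $a=T^{2m}$ with $p\nmid m$. Then $\Delta(a)$ has at least $2m$ roots of odd multiplicity. As $m$ varies we thus obtain infinitely many square-free levels and infinitely many fields $F(\sqrt{\Delta(a)})$. By Propositions 5.4 and 6.2 this proves (i) and the first half of (ii).

Let $q=3$. Then $\Delta(a)=a^4+a^2-1$. The polynomial $z^2+z-1$ is irreducible over $\mathbb F_3$. A root $\zeta\in\mathbb F_9$ has norm $-1$, so it is not a square in $\mathbb F_9$. Since $-1$ is a square in $\mathbb F_9$, the binomial $T^{2^k}-\zeta$ is irreducible over $\mathbb F_9$ for every $k$. Hence
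$$\Delta(T^{2^m})=T^{2^{m+2}}+T^{2^{m+1}}-1$$
is irreducible over $\mathbb F_3$ for every $m\geq1$. This gives infinitely many prime levels, the first of which is $(T^8+T^4-1)$, and completes the proof of (ii).

For (iii), choose $r$ values of $a$ for which the fields $F(\sqrt{\Delta(a)})$ are distinct. The corresponding $2$-torsion modules are pairwise non-isomorphic. Let $D\in A$ be monic, square-free, of even degree, and divisible by every prime dividing one of the $r$ discriminants. Twist all $2r$ curves by $D$.

Since $D$ is a square in $F_\infty$, the twist changes neither the curves over $F_\infty$ nor their $2$-torsion. At a prime dividing $D$, each twisted curve is a tamely ramified quadratic twist of a semistable curve. So it has conductor exponent two and trivial Euler factor there. We have obtained $r$ transversal pairs modulo $2$ of level $(D^2)$, and Proposition 5.4 gives (iii). $\square$
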